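\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title[A Hilbert space proof of strong factorization]{A Hilbert space proof of strong factorization for ultradifferentiable vectors of compact Lie group representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Debrouwere, Huttener, and Vindas proved that the ultradifferentiable vectors of a compact Lie group representation have the bounded strong factorization property. We give a short proof of their theorem, in which the convolution factor is the reproducing kernel of a Sobolev space of infinite order. The proof needs neither Fourier analysis nor elliptic regularity, and one argument covers the Beurling, Roumieu, and smooth cases.
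\end{abstract}

\maketitle

\section{Introduction}

A factorization theorem for a module $\mathcal M$ over an algebra $\mathcal A$ without unit recovers the elements of $\mathcal M$ from products $a\cdot m$. The factorization is called \emph{weak} if finite sums of products are allowed and \emph{strong} if one product always suffices. When $\mathcal M$ carries a bornology, one may further ask that every bounded set be of the form $a\cdot S'$ with $a\in\mathcal A$ and $S'$ bounded. This is the \emph{bounded strong factorization property}.

The modules considered here arise from a representation $\pi$ of a Lie group $G$, with functions on $G$ acting on vectors by
\begin{equation}\label{eq:action}
\Pi(\chi)v=\int_G\chi(x)\,\pi(x)v\,dx .
\end{equation}
For continuous representations on Fr\'echet spaces, Dixmier and Malliavin \cite{DM} proved weak factorization of the smooth vectors, and bounded strong factorization when $G$ is compact. Gimperlein, Kr\"otz, and Lienau obtained weak factorization for the analytic vectors of $F$-representations and conjectured that it can be made strong \cite[Conjecture 6.4]{GKL}. Their conjecture was confirmed for $\R^n$ in \cite{DPV}; see \cite{CDHVZ} for recent work on its smooth counterpart. For compact groups it is a special case of the following theorem of Debrouwere, Huttener, and Vindas. The notation is explained in Sections \ref{sec:functions} and \ref{sec:vectors}.

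\begin{theorem}[{\cite[Theorem 3.4]{DHV}}]\label{thm:intro}
Let $\pi$ be a representation of a compact Lie group $G$ on a sequentially complete locally convex Hausdorff space $E$, and let $\sigma$ be a weight function. In both the Beurling and the Roumieu case, the space $E^{[\sigma]}$ of ultradifferentiable vectors has the bounded strong factorization property over the convolution algebra $\EE^{[\sigma]}(G)$. In particular, $E^{[\sigma]}=\Pi(\EE^{[\sigma]}(G))E^{[\sigma]}$.
\end{theorem}

The only earlier proof that we know is the one in \cite{DHV}. It characterizes vector-valued ultradifferentiable functions by their Fourier coefficients, using the theorem of iterates for elliptic operators \cite{FS}, the Peter--Weyl theorem, and Weyl's law. It then divides on the Fourier side in the Roumieu case, and reduces the Beurling case to that one by constructing auxiliary weight functions.

We give a proof that uses none of these tools. Let $L$ be the nonnegative bi-invariant Laplacian of $G$, let $(\cdot,\cdot)$ be the inner product of $L^2(G)$, and put $|g|_k^2=(L^kg,g)$. For $c_k>0$, evaluation at the identity $\one$ is continuous on the Hilbert space of smooth functions with $\sum_k c_k|g|_k^2<\infty$. The Riesz representation theorem therefore gives an element $\kappa$ of this space with
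\[
g(\one)=\sum_{k=0}^\infty c_k(L^kg,\kappa).
\]
Applied to the orbit of a vector $v$, this identity is a factorization $v=\Pi(\overline\kappa)w$ with $w=\sum_kc_k\pi(L)^kv$. No regularity theorem is needed for $\kappa$, since membership in the Hilbert space already says that $|\kappa|_k=O(c_k^{-1/2})$. One application of the Cauchy--Schwarz inequality shows how to choose $c_k$ so that both $\kappa$ and $w$ lie in the required class. Beyond the Riesz theorem, the only analytic tools are Sobolev's inequality and Cauchy's estimates.

Several ingredients have precedents. Applying a differential operator of infinite order and undoing it by convolution is the method of \cite{RST,DM,DPV}, and power series in the Laplacian serve this purpose in \cite{GKL}. Sobolev spaces of infinite order were used to solve equations of infinite order, on the torus among other places, by Dubinskii \cite{Dub75,Dub91}; for reproducing kernels see \cite{Aron}. Lemma \ref{lem:frames} is a known type of estimate, going back to Nelson \cite{Nelson}, and a version of it appears in \cite[Section 3]{DHV24}. Invariant derivatives on compact groups are compared with powers of $L$, for Gevrey classes, in \cite{DR,FRT}. The final passage from functions to vectors follows \cite{DHV}. Our contribution is to obtain the factor as a reproducing kernel, with an explicit choice of $c_k$ that works for all the classes at once. We do not treat the supplementary result \cite[Theorem 7.1]{DHV} on the support of the factor for non-quasianalytic weights.

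Section \ref{sec:functions} defines the function classes and records the few properties of them that we need. Section \ref{sec:vectors} states the theorem in the form in which it will be proved. Section \ref{sec:norms} describes the classes by the seminorms $|\cdot|_k$, and Section \ref{sec:proof} contains the factorization argument.

\section{Classes of vector-valued ultradifferentiable functions}\label{sec:functions}

\subsection{Weight functions and sequences}
As in \cite{BMT,DHV}, a \emph{weight function} is a continuous increasing function $\sigma\colon[0,\infty)\to[0,\infty)$ that vanishes on $[0,1]$, is a convex function of $\log t$, and satisfies, as $t\to\infty$,
\[
(\alpha)\ \ \sigma(2t)=O(\sigma(t)),\qquad
(\beta)\ \ \sigma(t)=O(t),\qquad
(\gamma)\ \ \log t=o(\sigma(t)).
\]
For $h>0$ and $k\in\N=\{0,1,\dots\}$ set
\[
M^h_k=\sup_{t\ge1}\,t^ke^{-\sigma(t)/h}.
\]
This number is finite by $(\gamma)$, is at least $1$, and increases with $h$. It equals $\exp(\varphi^*(hk)/h)$, where $\varphi^*$ is the Young conjugate of $\varphi(u)=\sigma(e^u)$.

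All sequences below take values in $[0,\infty)$. The \emph{Beurling class} $\Lambda^{(\sigma)}$ consists of the sequences $s$ with $s_k=O(M^h_k)$ for every $h>0$. The \emph{Roumieu class} $\Lambda^{\{\sigma\}}$ consists of those with $s_k=O(M^h_k)$ for some $h>0$. We write $\Lambda^{[\sigma]}$ for either class. In the Beurling case we make the standing assumption of \cite{DHV} that $\sigma(t)=o(t)$.

Call a set $\Lambda$ of sequences \emph{admissible} if it has the following properties.
\begin{itemize}
\item[(A1)] $\Lambda$ contains $(k!)$, and it contains every sequence dominated by a constant multiple of one of its members.
\item[(A2)] If $s,s'\in\Lambda$, then $(s_k+s'_k)$ and $\bigl(\sum_{j=0}^ks_js'_{k-j}\bigr)$ belong to $\Lambda$.
\item[(A3)] If $s\in\Lambda$, then $(2^ks_k)$, $(s_{k+1})$, and $(\sqrt{s_{2k}})$ belong to $\Lambda$.
\end{itemize}
Such a set contains the constant sequences and is stable under $s\mapsto(C^ks_k)$ for every $C>0$.

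\begin{lemma}\label{lem:admissible}
The classes $\Lambda^{(\sigma)}$ and $\Lambda^{\{\sigma\}}$ are admissible.
\end{lemma}

\begin{proof}
By $(\alpha)$ there is $N\ge1$ with $\sigma(2t)\le N(\sigma(t)+1)$ for all $t\geq 0$. The definition of $M^h_k$ then gives
\[
2^kM^h_k\le e^{1/h}M^{Nh}_k,\qquad M^h_{k+1}\le M^{2h}_1M^{2h}_k,\qquad \sqrt{M^h_{2k}}=M^{2h}_k .
\]
Since $h$ only changes by a fixed factor, (A3) holds for both classes. As $\sigma\ge0$, we have $M^h_j\le(M^h_k)^{j/k}$ for $0\le j\le k$ and $k\ge1$. Hence
\[
\sum_{j=0}^kM^h_jM^h_{k-j}\le(k+1)M^h_k\le2^kM^h_k,
\]
which yields (A2). Finally, taking $t=k$ shows that $k!\le k^k\le e^{\sigma(k)/h}M^h_k$ for $k\geq1$. Here $e^{\sigma(k)/h}=O(2^k)$ for some $h$ by $(\beta)$, and for every $h$ if $\sigma(t)=o(t)$. This gives (A1).
\end{proof}

\subsection{Ultradifferentiability on the group}
From now on $G$ is a compact Lie group, not necessarily connected, with its real analytic structure and normalized Haar measure. We assume that $n=\dim G\ge1$; for a finite group the convolution algebra has a unit and there is nothing to prove.

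Let $\Lambda$ be admissible and let $F$ be a complex Banach space. A set $\FF\subseteq C^\infty(G;F)$ is \emph{$\Lambda$-bounded} if, for every real analytic chart $(\phi,U)$ of $G$ and every compact $K\subseteq\phi(U)$, the sequence
\[
k\longmapsto\sup_{f\in\FF}\,\max_{|\alpha|=k}\,\sup_{x\in K}\|\partial^\alpha(f\circ\phi^{-1})(x)\|
\]
belongs to $\Lambda$. We denote by $\EE^\Lambda(G;F)$ the space of all $f$ such that $\{f\}$ is $\Lambda$-bounded, and put $\EE^\Lambda(G)=\EE^\Lambda(G;\C)$. For $\Lambda=\Lambda^{[\sigma]}$ these are the usual spaces $\EE^{[\sigma]}(G;F)$ with their usual bounded sets.

\begin{remark}\label{rem:projective}
In \cite{DHV} the Roumieu space is defined as the projective limit of the Beurling spaces over all weight functions $\tau=o(\sigma)$. Its elements and bounded sets are thus those given by the class $\bigcap_{\tau=o(\sigma)}\Lambda^{(\tau)}$. Each such $\tau$ is $o(t)$, and intersections of admissible classes are admissible, so this class is admissible too. Our proof therefore applies to either definition, and we do not need to know that they agree.
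\end{remark}

\section{Ultradifferentiable vectors and the main theorem}\label{sec:vectors}

Let $E$ be a complex sequentially complete locally convex Hausdorff space. For a nonempty closed, bounded, absolutely convex set $B\subseteq E$, let $E_B$ be the span of $B$, normed by the gauge of $B$. This is a Banach space that embeds continuously in $E$ \cite[Corollary 23.14]{MV}.

A \emph{representation} is a homomorphism $\pi$ from $G$ to the group of topological automorphisms of $E$; no continuity in the group variable is assumed. The orbit of $v\in E$ is the map $\gamma_v(x)=\pi(x)v$. We define $E^\Lambda$ as the space of all $v$ such that $\gamma_v\in\EE^\Lambda(G;E_B)$ for some $B$. A set $S\subseteq E^\Lambda$ is \emph{bounded} if there is a single $B$ for which $\{\gamma_v: v\in S\}$ is a $\Lambda$-bounded subset of $C^\infty(G;E_B)$. For $v\in E^\Lambda$ and $\chi\in C(G)$, the integral \eqref{eq:action} converges in $E_B$, and hence in $E$. When $\Lambda=\Lambda^{[\sigma]}$, we obtain the bornological space $E^{[\sigma]}$ of \cite{DHV}.

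\begin{theorem}\label{thm:main}
Let $\Lambda$ be admissible and let $\pi$ be a representation of $G$ on $E$. Then $E^\Lambda$ is a left module over the convolution algebra $\EE^\Lambda(G)$. For every bounded set $S\subseteq E^\Lambda$ there are $\chi\in\EE^\Lambda(G)$ and a bounded set $S'\subseteq E^\Lambda$ such that $S=\Pi(\chi)S'$.
\end{theorem}

By Lemma \ref{lem:admissible} and Remark \ref{rem:projective}, this contains Theorem \ref{thm:intro}.

\begin{remark}
The set of all sequences is admissible. It gives the theorem for smooth vectors, which for Fr\'echet spaces is due to Dixmier and Malliavin \cite[Th\'eor\`eme 4.11]{DM}. The Roumieu class of $\sigma(t)=\max\{0,t-1\}$ consists of the sequences with $s_k\le C^{k+1}k!$ for some $C$. It gives the theorem for analytic vectors; for Fr\'echet spaces these are the analytic vectors of \cite{GKL}, as noted in \cite[Remark 3.1]{DHV}.
\end{remark}

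\section{Ultradifferentiability via invariant Sobolev norms}\label{sec:norms}

For vector fields $Y_1,\dots,Y_n$ and a word $I=(i_1,\dots,i_k)$ in the letters $1,\dots,n$, write $|I|=k$ and $Y^I=Y_{i_1}\cdots Y_{i_k}$. The fields form a \emph{frame} if they are linearly independent at each point.

\begin{lemma}\label{lem:frames}
Let $(Y_i)$ and $(Z_i)$ be real analytic frames on an open set $\Theta\subseteq\R^n$, and let $K\subseteq\Theta$ be compact. There is $C>0$ such that, for all $f\in C^\infty(\Theta;F)$, $x\in K$, $k\in\N$, and $|I|=k$,
\[
\|Y^If(x)\|\le C^k\sum_{j=0}^k(k-j)!\,\max_{|J|=j}\|Z^Jf(x)\|.
\]
\end{lemma}

\begin{proof}
Write $Y_i=\sum_lp_{il}Z_l=\sum_lq_{il}\partial_l$. By compactness there are $r\in(0,1]$ and $A\ge1$ such that, for each $x\in K$, all $p_{il}$ and $q_{il}$ extend holomorphically to a neighborhood of the closed polydisc with center $x$ and radius $r$, and are bounded there by $A$. Repeated use of
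\[
Y_i(u\,Z^Jf)=(Y_iu)\,Z^Jf+\sum_{l=1}^np_{il}u\,Z_lZ^Jf
\]
expresses $Y^If$ as a sum of $(n+1)^k$ terms $u\,Z^Jf$. In a term with $|J|=j$, the coefficient $u$ arises from the constant $1$ by $j$ multiplications by some $p_{il}$ and $m=k-j$ applications of some $Y_i$, in some order.

Follow the supremum of the coefficient on polydiscs centered at $x$, starting with radius $r$. A multiplication costs a factor of at most $A$. By Cauchy's estimate, an application of $Y_i$ costs a factor of at most $nAm/r$ if we decrease the radius by $r/m$. Since $m^m\le e^mm!$, we get
\[
|u(x)|\le A^j(nAm/r)^m\le(enA/r)^k\,m!\,.
\]
Thus $C=(n+1)enA/r$ works.
\end{proof}

Choose an $\operatorname{Ad}(G)$-invariant inner product on the Lie algebra of $G$ and an orthonormal basis $X_1,\dots,X_n$, viewed as left-invariant vector fields. Put $L=-\sum_iX_i^2$. This operator is left-invariant. It also commutes with right translations, since each $\operatorname{Ad}(x)$ is orthogonal, and hence with every $X_i$. The $X_i$ are skew-symmetric for the inner product $(\cdot,\cdot)$ of $L^2(G)$, so induction on $k$ gives
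\begin{equation}\label{eq:parts}
\sum_{|I|=k}(X^Ig_1,X^Ig_2)=(L^kg_1,g_2),\qquad g_1,g_2\in C^\infty(G).
\end{equation}
For $g\in C^\infty(G)$ and $f\in C^\infty(G;F)$, define the seminorms
\[
|g|_k=(L^kg,g)^{1/2}=\Bigl(\sum_{|I|=k}\|X^Ig\|_{L^2}^2\Bigr)^{1/2},
\qquad
|f|_k=\sup_{\ell\in F',\ \|\ell\|\le1}|\ell\circ f|_k .
\]
They are invariant under left and right translations.

We have $\|L^kg\|_{L^2}=|g|_{2k}$ and $|L^kg|_m^2=(L^{2k}g,L^mg)$. Applying the Cauchy--Schwarz inequality with $g=\ell\circ f$ gives the key estimate
\begin{equation}\label{eq:CS}
|L^kf|_m^2\le|f|_{4k}\,|f|_{2m},\qquad k,m\in\N .
\end{equation}
Next, Sobolev's inequality on the compact $n$-dimensional manifold $G$ states that $\sup_G|g|\le C_0\sum_{j=0}^n|g|_j$, with $C_0$ independent of $g$. Applying it to $g=X^I(\ell\circ f)$ gives the second inequality in
\begin{equation}\label{eq:Sobolev}
n^{-k/2}|f|_k\le\max_{|I|=k}\,\sup_{x\in G}\|X^If(x)\|\le C_0\sum_{j=0}^n|f|_{k+j};
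\end{equation}
the first is immediate. In particular, the seminorms $|\cdot|_k$ define the Fr\'echet topology of $C^\infty(G;F)$.

\begin{proposition}\label{prop:norms}
A set $\FF\subseteq C^\infty(G;F)$ is $\Lambda$-bounded if and only if the sequence $\bigl(\sup_{f\in\FF}|f|_k\bigr)_k$ belongs to $\Lambda$.
\end{proposition}

\begin{proof}
Let $s_k=\sup_{f\in\FF}\max_{|I|=k}\sup_{x\in G}\|X^If(x)\|$. In a chart, apply Lemma \ref{lem:frames} to the coordinate frame and the frame $(X_i)$, in both orders. The class $\Lambda$ is stable under finite sums and under $t\mapsto\bigl(C^k\sum_{j\le k}(k-j)!\,t_j\bigr)_k$, and $G$ is covered by finitely many compact subsets of chart domains. Hence $\FF$ is $\Lambda$-bounded if and only if $s\in\Lambda$. By \eqref{eq:Sobolev} and (A1)--(A3), the latter is equivalent to the stated condition.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

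The factorization comes from the following reproducing formula.

\begin{lemma}\label{lem:kernel}
Let $\FF\subseteq C^\infty(G;F)$ be $\Lambda$-bounded. There are numbers $c_k>0$ and a function $\chi\in\EE^\Lambda(G)$ such that:
\begin{itemize}
\item[$(i)$] the series $Pf=\sum_{k=0}^\infty c_kL^kf$ converges in $C^\infty(G;F)$ for each $f\in\FF$, and the set $\{Pf:f\in\FF\}$ is $\Lambda$-bounded;
\item[$(ii)$] $f(\one)=\int_G\chi(x)\,Pf(x)\,dx$ for each $f\in\FF$.
\end{itemize}
\end{lemma}

\begin{proof}
Set
\[
a_k=1+\sup_{f\in\FF}|f|_k,\qquad b_k=2^ka_{4k}^{1/4},\qquad c_k=b_k^{-2}.
\]
Then $a\in\Lambda$ by Proposition \ref{prop:norms}, and $b\in\Lambda$ by three applications of (A3).

$(i)$ For $f\in\FF$, the estimate \eqref{eq:CS} gives $c_k|L^kf|_m\le4^{-k}\sqrt{a_{2m}}$. So the series converges in $C^\infty(G;F)$, and $|Pf|_m\le2\sqrt{a_{2m}}$. The right-hand side belongs to $\Lambda$ by (A3), and Proposition \ref{prop:norms} applies.

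$(ii)$ Let $H$ be the space of all $g\in C^\infty(G)$ with
\[
\|g\|_H^2=\sum_{k=0}^\infty c_k|g|_k^2<\infty .
\]
By \eqref{eq:parts}, this norm comes from the inner product $\sum_kc_k(L^kg_1,g_2)$. Clearly
\begin{equation}\label{eq:H}
|g|_k\le b_k\|g\|_H,\qquad g\in H,\ k\in\N .
\end{equation}
A Cauchy sequence in $H$ therefore converges in $C^\infty(G)$, and then also in $H$ by Fatou's lemma for series. Thus $H$ is a Hilbert space. The functional $g\mapsto g(\one)$ is continuous on $H$ by \eqref{eq:Sobolev} and \eqref{eq:H}, so the Riesz representation theorem provides $\kappa\in H$ with
\begin{equation}\label{eq:Riesz}
g(\one)=\sum_{k=0}^\infty c_k(L^kg,\kappa),\qquad g\in H .
\end{equation}
Since $b\in\Lambda$, it follows from \eqref{eq:H} and Proposition \ref{prop:norms} that $\chi=\overline\kappa$ belongs to $\EE^\Lambda(G)$.

Now let $f\in\FF$, $\ell\in F'$, and $g=\ell\circ f$. By $(i)$, the series $\sum_kc_kL^kg$ converges uniformly to $\ell\circ Pf$. Hence $\sum_kc_k|g|_k^2=(\ell\circ Pf,g)<\infty$, that is, $g\in H$. Then \eqref{eq:Riesz} reads
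\[
\ell(f(\one))=(\ell\circ Pf,\kappa)=\ell\Bigl(\int_G\chi(x)\,Pf(x)\,dx\Bigr).
\]
As $\ell$ is arbitrary, $(ii)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first check the module structure. For $\chi,g\in\EE^\Lambda(G)$ and $v\in E^\Lambda$, the functions
\[
(\chi*g)(x)=\int_G\chi(y)g(y^{-1}x)\,dy,\qquad
\gamma_{\Pi(\chi)v}(x)=\int_G\chi(y)\gamma_v(xy)\,dy
\]
are averages of translates of $g$ and $\gamma_v$. They are therefore smooth, the second with values in the same space $E_B$ as $\gamma_v$, and their seminorms are at most $\|\chi\|_{L^1}|g|_k$ and $\|\chi\|_{L^1}|\gamma_v|_k$. By Proposition \ref{prop:norms}, $\chi*g\in\EE^\Lambda(G)$ and $\Pi(\chi)v\in E^\Lambda$. Fubini's theorem gives $\Pi(\chi*g)v=\Pi(\chi)\Pi(g)v$.

Now let $S\subseteq E^\Lambda$ be bounded, and choose $B$ such that $\FF=\{\gamma_v:v\in S\}$ is $\Lambda$-bounded in $C^\infty(G;E_B)$. Take $P$ and $\chi$ from Lemma \ref{lem:kernel} with $F=E_B$, and put $w_v=P\gamma_v(\one)$ for $v\in S$.

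Fix $x\in G$ and apply $L^k$, in the variable $y$, to the identity $\gamma_v(xy)=\pi(x)\gamma_v(y)$ between smooth $E$-valued functions. Since $L$ is left-invariant and $\pi(x)$ is a continuous operator on $E$, evaluation at $y=\one$ gives $L^k\gamma_v(x)=\pi(x)\bigl(L^k\gamma_v(\one)\bigr)$. Multiplying by $c_k$ and summing in $E$, we obtain
\[
P\gamma_v=\gamma_{w_v}.
\]
By Lemma \ref{lem:kernel}$(i)$, the set $S'=\{w_v:v\in S\}$ is thus bounded in $E^\Lambda$. By Lemma \ref{lem:kernel}$(ii)$,
\[
v=\gamma_v(\one)=\int_G\chi(x)\,\pi(x)w_v\,dx=\Pi(\chi)w_v,\qquad v\in S .
\]
Hence $S=\Pi(\chi)S'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aron}
N.~Aronszajn, \emph{Theory of reproducing kernels}, Trans. Amer. Math. Soc. \textbf{68} (1950), 337--404.

\bibitem{BMT}
R.~W.~Braun, R.~Meise, B.~A.~Taylor, \emph{Ultradifferentiable functions and Fourier analysis}, Results Math. \textbf{17} (1990), 206--237.

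\bibitem{CDHVZ}
S.~Chaves, A.~Debrouwere, A.~Hern\'andez Alvarado, J.~Vindas, R.~Zamora, \emph{Strong factorization theorem for smooth vectors of exponential solvable Lie group representations}, arXiv:2604.20998.

\bibitem{DR}
A.~Dasgupta, M.~Ruzhansky, \emph{Gevrey functions and ultradistributions on compact Lie groups and homogeneous spaces}, Bull. Sci. Math. \textbf{138} (2014), 756--782.

\bibitem{DHV24}
A.~Debrouwere, M.~Huttener, J.~Vindas, \emph{Quasinormability and property $(\Omega)$ for spaces of smooth and ultradifferentiable vectors associated with Lie group representations}, arXiv:2403.08296.

\bibitem{DHV}
A.~Debrouwere, M.~Huttener, J.~Vindas, \emph{Strong factorization of ultradifferentiable vectors associated with compact Lie group representations}, arXiv:2412.18698.

\bibitem{DPV}
A.~Debrouwere, B.~Prangoski, J.~Vindas, \emph{Factorization in Denjoy--Carleman classes associated to representations of $(\R^d,+)$}, J. Funct. Anal. \textbf{280} (2021), 108831.

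\bibitem{DM}
J.~Dixmier, P.~Malliavin, \emph{Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. \textbf{102} (1978), 307--330.

\bibitem{Dub75}
Yu.~A.~Dubinskii, \emph{Sobolev spaces of infinite order on the torus and some questions in the theory of periodic solutions of differential equations}, Dokl. Akad. Nauk SSSR \textbf{222} (1975), 269--272.

\bibitem{Dub91}
Yu.~A.~Dubinskii, \emph{Sobolev spaces of infinite order}, Russian Math. Surveys \textbf{46} (1991), no.~6, 107--147.

\bibitem{FRT}
V.~Fischer, M.~Ruzhansky, C.~A.~Taranto, \emph{Subelliptic Gevrey spaces}, arXiv:1805.08667.

\bibitem{FS}
S.~F\"urd\"os, G.~Schindl, \emph{The theorem of iterates for elliptic and non-elliptic operators}, J. Funct. Anal. \textbf{283} (2022), 109554.

\bibitem{GKL}
H.~Gimperlein, B.~Kr\"otz, C.~Lienau, \emph{Analytic factorization of Lie group representations}, J. Funct. Anal. \textbf{262} (2012), 667--681.

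\bibitem{MV}
R.~Meise, D.~Vogt, \emph{Introduction to functional analysis}, Clarendon Press, Oxford, 1997.

\bibitem{Nelson}
E.~Nelson, \emph{Analytic vectors}, Ann. of Math. \textbf{70} (1959), 572--615.

\bibitem{RST}
L.~A.~Rubel, W.~A.~Squires, B.~A.~Taylor, \emph{Irreducibility of certain entire functions with applications to harmonic analysis}, Ann. of Math. \textbf{108} (1978), 553--567.

\end{thebibliography}

\end{document}
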